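\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\X{{\mathfrak X}} \def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\HH{{\mathcal H}} \def\LL{{\mathcal L}} \def\1{{\bf 1}}
\def\wh{\widehat} \def\ol{\overline} \def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf Accessibility and Martin boundary for jump processes without a scale invariant boundary Harnack principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Martin boundary of arbitrary open sets for Feller processes with jumps in metric measure spaces. We show that an accessible boundary point, finite or infinite, carries exactly one Martin boundary point, which is minimal, as soon as the constants $C_n$ in a one-sided factorization of harmonic functions at the $n$-th scale satisfy $\sum 1/C_n=\infty$. This condition cannot be weakened. For symmetric L\'evy processes with a doubling L\'evy density it holds at finite points if there is no Gaussian part, and at infinity if the variance is infinite. In the complementary cases uniqueness fails.
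\end{abstract}

\section{Introduction and setup}

The theory of Kunita and Watanabe \cite{KW} represents the non-negative harmonic functions of a transient Markov process as integrals over its Martin boundary. For the isotropic stable process killed outside a bounded Lipschitz domain, this boundary was shown to be the Euclidean one in \cite{Bo,CS}. Arbitrary open sets were treated in \cite{BKK}, where the minimal points were found to be the accessible ones.

More general processes were handled by Juszczyszyn and Kwa\'snicki \cite{JK} and by Kim, Song and Vondra\v{c}ek \cite{KSV1,KSV2}, the latter also at infinity. These papers start from an approximate factorization of harmonic functions, a form of the boundary Harnack principle of \cite{BKuK}, and they require its constant to be bounded over all scales. Scale invariant principles are now available for unimodal L\'evy processes of scaling order less than two \cite{GK}, and for many non-local operators with measurable coefficients \cite{CC}. They rely on long jumps accounting for a fixed proportion of the exits from a ball. When small jumps dominate, or a diffusion is present, one has for arbitrary open sets only estimates with scale dependent constants \cite{BKuK,GK,CW}.

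The first goal of this paper is to find how fast these constants may grow without destroying uniqueness of the Martin boundary point. The second is to show that, for large classes of symmetric pure jump processes, they never grow too fast.

We now describe the setting, which is that of \cite{KSV1}. Let $(\X,d,m)$ be a metric measure space in which bounded closed sets are compact and $m$ is a Radon measure of full support. The following two assumptions are always in force.

\smallskip\noindent
{\bf Assumption A:} $X$ and $\wh X$ are Hunt processes on $\X$ in strong duality with respect to $m$. Both are Feller and strongly Feller, and semi-polar sets are polar.

\smallskip\noindent
{\bf Assumption C:} $X$ and $\wh X$ have L\'evy systems $(j(x,y)m(dy),dt)$ and $(j(y,x)m(dy),dt)$, where $j(x,y)>0$ for $x\ne y$.

\smallskip
We write $\tau_W$ for the exit time from $W$. Functions vanish at the cemetery point, where the process is also placed at time $\infty$. Let $D$ be a Greenian open set, so that the Green function $G_D$ of the killed process $X^D$ is finite off the diagonal. Then $X^D$ is transient and $G_D>0$ on $D\times D$. We put $G_D=0$ elsewhere. Fix $x_0\in D$ and let $M_D(x,y):=G_D(x,y)/G_D(x_0,y)$.

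We use the Martin compactification $D\cup\partial_MD$ as described in \cite[Section 3]{KSV1}. It is a compact metric space to which $M_D(x,\cdot)$ extends continuously, and distinct points of $\partial_MD$ have distinct excessive kernels. A point is minimal if its kernel is a minimal harmonic function for $X^D$.

Let $\partial^*D$ be $\partial D$, with $\infty$ added when $D$ is unbounded. A point of $\partial_MD$ is associated with $\xi\in\partial^*D$ if it is the Martin limit of a sequence in $D$ tending to $\xi$. Finite points and infinity will be treated together. Fix $q\ge4$, $R>0$ and, if $\xi=\infty$, a point $z_0\in\X$. For $n\ge0$ define
$$
\begin{array}{c|ccccc}
 & r_n & V_n & V_n^* & a(x) & b(y)\\ \hline
\xi=z_0\in\partial D & q^{-n}R & B(z_0,r_n) & B(z_0,2r_n) & 1 & j(y,z_0)\\
\xi=\infty & q^{n}R & \ol B(z_0,r_n)^c & \ol B(z_0,r_n/2)^c & j(z_0,x) & 1
\end{array}
$$
We take $R$ such that $m(\X\setminus V_0^*)>0$. Note that $\ol{V_n}\subset V_n^*\subset V_{n-1}$. The point $\xi$ is \emph{accessible} if $G_Db\equiv\infty$ on $D$, and inaccessible otherwise.

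\smallskip\noindent
{\bf Assumption J:} There is $c_0\ge1$ such that for all $n$,
\begin{equation}\label{e:J}
c_0^{-1}a(x)b(y)\le j(y,x)\le c_0\,a(x)b(y),\qquad x\in V_n,\ y\notin V_n^*.
\end{equation}

For $k\le n$, let $\beta_{k,n}\in[1,c_0]$ be the best constant in \eqref{e:J} for $x\in V_n$ and $y\notin V_k^*$. The next assumption is needed only at inaccessible points, as in \cite{JK,KSV2}.

\smallskip\noindent
{\bf Assumption E:} $\lim_{n\to\infty}\beta_{k,n}=1$ for every $k$.

\smallskip
Let $D_n:=D\cap V_n$ and let $\tau_n$ be the exit time of $\wh X$ from $D_n$. For $x\in D_n$ put
$$
H_nf(x):=\wh\E_xf(\wh X_{\tau_n}),\qquad s_n(x):=\wh\E_x\int_0^{\tau_n}a(\wh X_t)\,dt,
$$
and put $H_nf:=f$, $s_n:=0$ off $D_n$. Let $\Lambda_n(f):=\int_{\X\setminus V_n^*}bf\,dm$. Denote by $\HH_n$ the set of measurable $f:\X\to[0,\infty)$ which vanish on $V_n\setminus D$ and are regular harmonic for $\wh X$ in $D_n$, that is, $H_nf=f$.

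\smallskip\noindent
{\bf Assumption U:} There are $C_n\in[1,\infty]$, $n\ge1$, with $\sum_n1/C_n=\infty$ such that, whenever $C_n<\infty$,
\begin{equation}\label{e:U}
f\le C_n\,\Lambda_n(f)\,s_n\quad\text{on }D_{n+1},\qquad f\in\HH_{n-1}.
\end{equation}

Inequality \eqref{e:U} is the upper half of the factorization in \cite{BKuK}. Our main result is the following.

\begin{thm}\label{t:main}
Suppose that {\bf J} and {\bf U} hold at $\xi\in\partial^*D$.

\noindent
(a) If $\xi$ is accessible, then exactly one Martin boundary point is associated with $\xi$, and this point is minimal.

\noindent
(b) If $\xi$ is inaccessible, then no Martin boundary point associated with $\xi$ has a harmonic kernel. If also {\bf E} holds, there is exactly one such point, and its kernel is $G_Db/G_Db(x_0)$.

\noindent
(c) If $\xi$ is accessible or {\bf E} holds, then $\lim_{D\ni x\to\xi}f_1(x)/f_2(x)$ exists in $(0,\infty)$ for all $f_1,f_2\in\HH_0$ which are positive on $D_0$.
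\end{thm}

\begin{corollary}\label{c:main}
Suppose that {\bf J} and {\bf U} hold at every point of $\partial^*D$.

\noindent
(a) The minimal Martin boundary is in one-to-one correspondence with the set of accessible points.

\noindent
(b) Assume also that {\bf E} holds at all inaccessible points, and that the functions $b$ of two distinct inaccessible points are never proportional a.e.\ on $D$. Then $\partial_MD$ is homeomorphic to $\partial^*D$.
\end{corollary}

Assumptions {\bf C1}, {\bf F1} and {\bf C2}, {\bf F2} of \cite{KSV1} imply {\bf J} and {\bf U} with bounded $C_n$; see Remark \ref{r:F}. Thus Theorem \ref{t:main}(a) contains Theorems 1.1 and 1.3 of \cite{KSV1}. It also dispenses with their further hypotheses for harmonicity and minimality: the factorization for $X$, the off-diagonal bound on $G_D$, and the decay of $G_D$ at regular points and at infinity.

Next let $X$ be a symmetric L\'evy process in $\R^d$, $d\ge1$, which is not compound Poisson. Suppose that its Gaussian covariance matrix $A$ is zero or invertible, and that it has a L\'evy density $j>0$ such that, for $\ol R=1$ or $\ol R=\infty$,
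\begin{equation}\label{e:L}
c^{-1}j(x)\le j(y)\le c\,j(x)\qquad\text{whenever }|x-y|\le\ol R\wedge(|x|/2).
\end{equation}
No monotonicity and no restriction on scaling indices is imposed.

\begin{thm}\label{t:levy}
Let $X$ be a L\'evy process as above.

\noindent
(a) If $A=0$, then {\bf J} and {\bf U} hold at every finite boundary point of every Greenian open set. If $A\ne0$, then at least two Martin boundary points of $\{x:|x|<1,\ x_1\ne0\}$ are associated with $0$, and $0$ is accessible provided $\int_{|x|<1}|x|j(x)dx=\infty$.

\noindent
(b) Let $\ol R=\infty$. If $\int|x|^2j(x)dx=\infty$, then {\bf J} and {\bf U} hold at $\infty$ for every unbounded Greenian open set. Otherwise $\infty$ is accessible from $\{x:|x_1|>1\}$, and at least two Martin boundary points of this set are associated with $\infty$.
\end{thm}

In particular, if {\bf E} holds at finite points and $j(x)\to\infty$ as $x\to0$, then the Martin boundary of every bounded open set is its Euclidean boundary if and only if $A=0$. A typical new case is $A=0$ and $j(x)\asymp|x|^{-d-2}(\log1/|x|)^{-2}$ near zero. Here our constants are $C_n\asymp n$, and {\bf F1} fails already for $f\equiv1$ in a ball. At infinity, $j(x)\asymp|x|^{-d-2}$ also gives $C_n\asymp n$. Theorem \ref{t:meas} extends the positive assertions to kernels with measurable coefficients.

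Our last main result says that the divergence in {\bf U} is needed, whatever the sequence.

\begin{thm}\label{t:sharp}
There is $q\ge4$ with the following property. Let $\xi\in\{0,\infty\}$, $R=1$, and let $C_n\in[1,\infty]$ satisfy $\sum1/C_n<\infty$. Then there are a symmetric L\'evy process in $\R$ satisfying {\bf A}, {\bf C}, {\bf J}, {\bf E}, and a Greenian open set $D$, such that \eqref{e:U} holds for all large $n$, $\xi$ is accessible, and at least two Martin boundary points are associated with $\xi$.
\end{thm}

For local problems, conditions like $\sum1/C_n=\infty$ are classical, since each scale contracts oscillations by a factor $1-c/C_n$; compare \cite{Bi}. With jumps, one scale need not give such a contraction. The oscillation reduction of \cite{BKK,JK,KSV1} waits for many scales at each step, until distant data become negligible. We keep from \cite{BKK} the splitting according to the place of exit, but replace the iteration by a telescoping bound for the sign changes of $f_1-f_2$, in the spirit of Kato's inequality.

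The negative parts of Theorem \ref{t:levy} have one-dimensional precedents. In \cite[Section 3]{JK} boundary limits are shown to fail for the sum of a Brownian motion and a stable process, and the role of the variance for random walks killed at a point is classical \cite{Sp}. We do not treat kernels violating {\bf J}, nor singular non-zero $A$.

Organization of the paper: Section 2 contains the oscillation reduction, and Section 3 the proofs of Theorem \ref{t:main} and Corollary \ref{c:main}. In Section 4 we prove \eqref{e:U} with explicit constants for symmetric processes. Section 5 is devoted to examples and to Theorems \ref{t:levy} and \ref{t:sharp}.

Notation: $c,c_1,c_2,\dots$ are positive finite constants which may vary between occurrences, while $c_0$ is always the constant in {\bf J}. We write $f\asymp g$ if $c^{-1}g\le f\le cg$, and $g^\pm:=(\pm g)\vee0$.

\section{Oscillation reduction under a divergence condition}

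In this section we assume {\bf J} and {\bf U}. These assumptions and {\bf E} are preserved if $R$ is replaced by $r_k$, so statements about $\HH_0$ apply to every $\HH_k$.

\subsection{Preliminaries}

If $k\le n$ and $\varphi\ge0$ vanishes on $V_k^*$, the L\'evy system formula gives
\begin{equation}\label{e:far}
\beta_{k,n}^{-1}\Lambda_k(\varphi)s_n\le H_n\varphi\le\beta_{k,n}\Lambda_k(\varphi)s_n\qquad\text{on }D_n.
\end{equation}
Consequently, for every $\varphi\ge0$,
\begin{equation}\label{e:low}
H_n\varphi\ge c_0^{-1}\Lambda_n(\varphi)s_n\qquad\text{on }\X.
\end{equation}
It follows that $s_n$ is bounded and, since $s_n>0$ on $D_n$, that $\Lambda_n(f)<\infty$ for $f\in\HH_n$. By the strong Markov property, $\HH_{n-1}\subset\HH_n$ and
\begin{equation}\label{e:tower}
H_nH_{n-1}=H_{n-1},\qquad s_{n-1}=s_n+H_ns_{n-1}.
\end{equation}

We recall Hunt's switching formula \cite[VI.1.16]{BG}. If $K$ is relatively closed in $D$ and $T_K$, $\wh T_K$ are its hitting times, then
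\begin{equation}\label{e:hunt}
\E_xG_D(X^D_{T_K},y)=\wh\E_yG_D(x,\wh X^D_{\wh T_K}),\qquad x,y\in D.
\end{equation}
Hence $G_D(x,\cdot)\in\HH_k$ for $x\in D\setminus\ol{V_k}$. An infinite value at $x$ itself may be replaced by $0$, as the exit distributions do not see it.

\begin{lemma}\label{l:acc}
If $\xi$ is accessible, then $\int bs_k\,dm=\infty$ for all $k$. If $\xi$ is inaccessible, then $\int bf\,dm<\infty$ for all $f\in\bigcup_l\HH_l$; in particular $G_Db<\infty$ on $D$.
\end{lemma}
\pf Suppose that $\int bs_k\,dm<\infty$ for some $k$, and let $f\in\HH_l$. Choose $n>k\vee l$ with $C_n<\infty$. Since $V_{n+2}^*\subset V_{n+1}$,
$$
\int bf\,dm\le\Lambda_{n+2}(f)+C_n\Lambda_n(f)\int bs_k\,dm<\infty.
$$
Taking $f=G_D(x,\cdot)$ shows that $\xi$ is inaccessible. Conversely, if $G_Db(x)<\infty$ for some $x\in D$, then \eqref{e:low} for $G_D(x,\cdot)$ gives $\int bs_k\,dm<\infty$ for large $k$. \qed

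\begin{remark}\label{r:F}{\rm
Assumption {\bf J} is part of {\bf C1} or {\bf C2} of \cite{KSV1}. We check that {\bf F1} and {\bf F2} for $\wh X$ give \eqref{e:U} with $q=8$ and bounded $C_n$. Let $f\in\HH_{n-1}$.

For finite $\xi$ put $\lambda(\rho):=\int_{\ol B(z_0,\rho)^c}bf\,dm$. For each $\alpha\in(1/2,1)$ and $r\le r_{n-1}$, {\bf F1} asserts that $f(x)\asymp\lambda(\alpha r/2)\,\wh\E_x\wh\tau_{D\cap B(z_0,r)}$ on $D\cap B(z_0,r/8)$. Using $\alpha=0.6$ and $\alpha=0.9$ we get $\lambda(0.3r)\le c\lambda(0.45r)$. Five applications of this give $\lambda(0.3r_n)\le c\Lambda_n(f)$, and {\bf F1} with $r=r_n$ yields \eqref{e:U}.

For $\xi=\infty$ put $\lambda(\rho):=\int_{B(z_0,\rho)}f\,dm$. For each $\alpha\in(1,2)$ and $r\ge r_{n-1}$, {\bf F2} asserts that $f\asymp\lambda(2\alpha r)\,\wh G_{D\setminus\ol B(z_0,r)}a$ on $D\setminus\ol B(z_0,8r)$. Hence $\lambda(3.6r)\le c\lambda(2.4r)$. Four applications give $\lambda(2.4r_n)\le c\Lambda_n(f)$, and we conclude as before.}
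\end{remark}

\subsection{Oscillation reduction}

Let $f_1,f_2\in\HH_0$, $f:=f_1+f_2$ and $g:=f_1-f_2$. Define
$$
w_n:=H_ng^+-g^+,\qquad \kappa_n:=\Lambda_n(g^+)\wedge\Lambda_n(g^-),\qquad
\gamma_n:=\kappa_n-\kappa_{n-1}+\Lambda_n(w_{n-1}).
$$
Since $H_ng=g$, we also have $w_n=H_ng^--g^-$. As $g^+\wedge g^-=0$, this gives
\begin{equation}\label{e:w}
w_n=H_ng^+\wedge H_ng^-.
\end{equation}
In particular $0\le w_n\le f$. The sequence $(\kappa_n)$ is non-decreasing, so $\gamma_n\ge0$.

\begin{lemma}\label{l:sum}
It holds that $\sum_{n\ge1}\gamma_ns_n\le2c_0f$.
\end{lemma}
\pf By \eqref{e:w} and \eqref{e:low}, $c_0w_n\ge\kappa_ns_n$ on $\X$. By \eqref{e:tower}, $w_{n-1}-w_n=H_nw_{n-1}$. Therefore
$$
c_0(w_{n-1}-w_n)\ge\kappa_{n-1}H_ns_{n-1}=\kappa_{n-1}(s_{n-1}-s_n).
$$
Summing by parts, we get for every $N$
$$
c_0w_0\ge\sum_{n=1}^N\kappa_{n-1}(s_{n-1}-s_n)+\kappa_Ns_N=\kappa_0s_0+\sum_{n=1}^N(\kappa_n-\kappa_{n-1})s_n.
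$$
Also, \eqref{e:low} gives $c_0(w_{n-1}-w_n)\ge\Lambda_n(w_{n-1})s_n$, so that $c_0w_0\ge\sum_n\Lambda_n(w_{n-1})s_n$. Add the two bounds and use $w_0\le f$. \qed

For $k<n$ let
$$
\alpha_{k,n}:=\frac{c_0\,(\beta_{k,n-1}-\beta_{k,n-1}^{-1})}{1\vee c_0^{-1}\Lambda_{n-1}(s_k)}.
$$
These numbers do not depend on $f_1,f_2$. For fixed $k$ they tend to $0$ as $n\to\infty$ if {\bf E} holds and also, by Lemma \ref{l:acc}, if $\xi$ is accessible.

\begin{lemma}\label{l:sign}
Let $0\le k<n$ and $C_n<\infty$. Then one of the two functions $g$, $-g$ is bounded above, on all of $D_{n+1}$, by
$$
\alpha_{k,n}f+c_0\sum_{k<i<n}\gamma_is_i+C_n\gamma_ns_n.
$$
\end{lemma}
\pf By symmetry we may assume that $\kappa_n=\Lambda_n(g^+)$. Since $\Lambda_k(g^+)\ge\kappa_k$ and $\Lambda_{n-1}(g^+)\ge\kappa_{n-1}$, there are $\theta_1,\theta_2\in[0,1]$ such that
$$
\varphi_1:=\theta_1g^+\1_{\X\setminus V_k^*},\qquad \varphi_2:=\theta_2(g^+-\varphi_1)\1_{\X\setminus V_{n-1}^*}
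$$
satisfy $\Lambda_k(\varphi_1)=\kappa_k$ and $\Lambda_{n-1}(\varphi_2)=\kappa_{n-1}-\kappa_k$. The function $u:=H_{n-1}(g^+-\varphi_1-\varphi_2)$ belongs to $\HH_{n-1}$. Since $\varphi_i$ vanishes on $D_{n-1}$, we have $H_{n-1}\varphi_i\ge\varphi_i$. Thus $u\le g^++w_{n-1}-\varphi_1-\varphi_2$, and
$$
\Lambda_n(u)\le\kappa_n+\Lambda_n(w_{n-1})-\kappa_{n-1}=\gamma_n.
$$
Write $g=(H_{n-1}\varphi_1-H_{n-1}g^-)+H_{n-1}\varphi_2+u$ and $\beta:=\beta_{k,n-1}$. By \eqref{e:far}, $H_{n-1}g^-\ge\beta^{-1}\kappa_ks_{n-1}$. Applying \eqref{e:far} to $\varphi_1,\varphi_2$ and \eqref{e:U} to $u$, we find that on $D_{n+1}$,
$$
g\le(\beta-\beta^{-1})\kappa_ks_{n-1}+c_0(\kappa_{n-1}-\kappa_k)s_{n-1}+C_n\gamma_ns_n.
$$
The middle term is at most $c_0\sum_{k<i<n}\gamma_is_i$, because $s_i\ge s_{n-1}$ for $i<n$. For the first term, note that $\kappa_k\le\Lambda_k(f)\le\Lambda_{n-1}(f)$ and $f\ge c_0^{-1}\Lambda_k(f)s_k$. Hence
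$$
\big(1\vee c_0^{-1}\Lambda_{n-1}(s_k)\big)\kappa_ks_{n-1}\le\Lambda_{n-1}(f)s_{n-1}\le c_0f,
$$
and the first term is at most $\alpha_{k,n}f$. \qed

\begin{prop}\label{p:osc}
Suppose that $\xi$ is accessible or {\bf E} holds. For every $\eta>0$ there is $N$ such that
$$
\sup_{D_{N+1}}\frac{f_1}{f_2}\le(1+\eta)\inf_{D_{N+1}}\frac{f_1}{f_2}
$$
for all $f_1,f_2\in\HH_0$ which are positive on $D_0$. Under {\bf E}, $N$ depends only on $\eta$, $c_0$, $(C_n)$ and $(\beta_{k,n})$.
\end{prop}
\pf Fix an integer $L\ge1$. Choose $0=k_0<l_0<k_1<l_1<\dots<k_L=:N$ such that
$$
\alpha_{k_i,n}\le1/L\quad\text{for }n>l_i,\qquad\sum_{l_i<n\le k_{i+1}}1/C_n\ge1.
$$
Let $y_+,y_-\in D_{N+1}$ be such that $\rho:=f_1(y_+)f_2(y_-)/(f_2(y_+)f_1(y_-))\ge1$. After multiplying $f_1$ by a constant, $f_1/f_2=\rho^{\pm1/2}$ at $y_\pm$. Then $g/f=\pm\delta$ at $y_\pm$, where $\delta:=(\sqrt\rho-1)/(\sqrt\rho+1)$. Put
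$$
e_n:=\gamma_n\Big(\frac{s_n(y_+)}{f(y_+)}+\frac{s_n(y_-)}{f(y_-)}\Big).
$$
By Lemma \ref{l:sum}, $\sum e_n\le4c_0$. So there is $i<L$ with $\sum_{k_i<n\le k_{i+1}}e_n\le4c_0/L$. By the choice of $k_{i+1}$, there is then $n\in(l_i,k_{i+1}]$ with $C_n<\infty$ and $C_ne_n\le4c_0/L$. Apply Lemma \ref{l:sign} with this $n$ and $k=k_i$. Evaluating at $y_+$ or $y_-$, according to the sign, we obtain
$$
\delta\le(1+4c_0^2+4c_0)/L.
$$
Thus $\rho\le1+\eta$ if $L$ is large enough. \qed

\subsection{Inaccessible points}

\begin{prop}\label{p:inacc}
Let $\xi$ be inaccessible and $\beta_*:=\sup_k\lim_n\beta_{k,n}\le c_0$. If $f_1,f_2\in\HH_0$ are positive on $D_0$, then
$$
\limsup_{D\ni x\to\xi}\frac{f_1(x)}{f_2(x)}\le\beta_*^2\,\frac{\int bf_1\,dm}{\int bf_2\,dm}.
$$
\end{prop}
\pf Both integrals are finite by Lemma \ref{l:acc}. Let $k<n$ and $C_n<\infty$. Split $f_1=H_{n-1}f_1$ according to whether the exit position lies in $\X\setminus V_k^*$, $V_k^*\setminus V_{n-1}^*$ or $V_{n-1}^*$. The last part belongs to $\HH_{n-1}$ and is at most $f_1\1_{V_{n-1}^*}$. So by \eqref{e:far} and \eqref{e:U}, on $D_{n+1}$,
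$$
f_1\le s_{n-1}\big[\beta_{k,n-1}\Lambda_k(f_1)+c_0(\Lambda_{n-1}-\Lambda_k)(f_1)+C_n(\Lambda_n-\Lambda_{n-1})(f_1)\big],
$$
while $f_2\ge\beta_{k,n-1}^{-1}\Lambda_k(f_2)s_{n-1}$. Since $\sum_n(\Lambda_n-\Lambda_{n-1})(f_1)<\infty$ and $\sum1/C_n=\infty$, the last term in the bracket tends to $0$ along a subsequence. Let $n\to\infty$ along it, and then let $k\to\infty$. \qed

\section{Martin boundary}

Let $U_n:=D\setminus\ol{V_n}$ and let $\sigma_n$ be the exit time of $X$ from $U_n$. Functions on $D$ are extended by zero. The sets $U_n$ increase to $D$, so $\sigma_n\uparrow\tau_D$ by quasi-left-continuity.

We use two standard facts. First, a non-negative function with the mean value property in all relatively compact open subsets of $D$ is excessive for $X^D$. Second, a harmonic function $h$ for $X^D$ which is dominated by a finite potential $G_D\phi$ vanishes. Indeed, $h(x)\le\E_x\int_{\tau_W}^{\tau_D}\phi(X_t)dt\to0$ as the relatively compact open sets $W$ increase to $D$.

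\begin{lemma}\label{l:pole}
Suppose that $M(x):=\lim_{D\ni y\to\xi}M_D(x,y)$ exists in $(0,\infty)$ for all $x\in D$. Let $h\not\equiv\infty$ be excessive for $X^D$, and let $h(x)=\E_xh(X_{\sigma_n})$ for all $n$ and $x\in U_n$. Then $h=h(x_0)M$.
\end{lemma}
\pf By transience, $h$ is an increasing limit of potentials $G_D\phi_i$. By \eqref{e:hunt} with $K=D\cap\ol{V_n}$, there are measures $\mu_i$ on $K\subset D_{n-1}$ such that
$$
\E_xG_D\phi_i(X_{\sigma_n})=\int M_D(x,y)\,G_D(x_0,y)\,\mu_i(dy),\qquad x\in U_n.
$$
Compare this identity at $x$ and at $x_0$, and let $i\to\infty$. For large $n$ we get
$$
h(x_0)\inf_{D_{n-1}}M_D(x,\cdot)\le h(x)\le h(x_0)\sup_{D_{n-1}}M_D(x,\cdot).
$$
Now let $n\to\infty$. \qed

\noindent
{\bf Proof of Theorem \ref{t:main}(c):} This follows at once from Proposition \ref{p:osc}. \qed

\noindent
{\bf Proof of Theorem \ref{t:main}(a):} Apply Proposition \ref{p:osc} to $G_D(x,\cdot)$ and $G_D(x_0,\cdot)$. It shows that the limit $M$ in Lemma \ref{l:pole} exists and that, for every $k$,
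\begin{equation}\label{e:unif}
\lim_{D\ni y\to\xi}\ \sup_{x\in U_k}\Big|\frac{M_D(x,y)}{M(x)}-1\Big|=0.
\end{equation}
By compactness at least one Martin boundary point is associated with $\xi$. Every such point has kernel $M$, so there is exactly one.

We next prove that
\begin{equation}\label{e:mv}
M(x)=\E_xM(X_{\sigma_n}),\qquad x\in U_n.
\end{equation}
The argument adapts the uniform integrability proof in \cite[Section 3]{KSV1}. By \eqref{e:hunt}, $M_D(x,y)=\E_xM_D(X_{\sigma_n},y)$ for $y\in D_n$. Fatou's lemma gives the inequality ``$\ge$'' in \eqref{e:mv}.

For the converse, take $k\ge n$ with $x_0\in U_k$, and put $I(y):=\int_{V_{k+1}}a\,M_D(\cdot,y)\,dm$. Since $U_k\cap V_{k+1}^*=\emptyset$, the L\'evy system formula and {\bf J} give
\begin{align*}
\E_x\big[M_D(X_{\sigma_n},y);X_{\sigma_n}\in V_{k+1}\big]&\le c_0\,G_{U_n}b(x)\,I(y),\\
1\ge\E_{x_0}M_D(X_{\sigma_k},y)&\ge c_0^{-1}G_{U_k}b(x_0)\,I(y).
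\end{align*}
On $D\setminus V_{k+1}\subset U_{k+2}$ we use \eqref{e:unif}. Letting $y\to\xi$, we obtain
$$
M(x)\le\E_xM(X_{\sigma_n})+c_0^2\,\frac{G_{U_n}b(x)}{G_{U_k}b(x_0)}.
$$
Here $G_{U_n}b(x)\le\Lambda_l(G_D(x,\cdot))<\infty$ for large $l$, whereas $G_{U_k}b(x_0)\uparrow G_Db(x_0)=\infty$ as $k\to\infty$. This proves \eqref{e:mv}. Every relatively compact subset of $D$ lies in some $U_n$, so $M$ is harmonic for $X^D$.

Finally, let $h$ be harmonic for $X^D$ with $0\le h\le M$. Both $h$ and $M-h$ are excessive, so each dominates its mean at time $\sigma_n$. By \eqref{e:mv} both inequalities are equalities. Lemma \ref{l:pole} now gives $h=h(x_0)M$. \qed

\noindent
{\bf Proof of Theorem \ref{t:main}(b):} Apply Proposition \ref{p:inacc} to $G_D(x,\cdot)$ and $G_D(x_0,\cdot)$, in both orders. Every Martin kernel associated with $\xi$ lies between $\beta_*^{-2}G_Db/G_Db(x_0)$ and $\beta_*^{2}G_Db/G_Db(x_0)$. It is non-zero and dominated by a finite potential, hence not harmonic. Under {\bf E} we have $\beta_*=1$. \qed

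\noindent
{\bf Proof of Corollary \ref{c:main}:} (a) Every Martin boundary point is associated with some point of $\partial^*D$. By Theorem \ref{t:main}, it suffices to show that distinct accessible points $\xi,\xi'$ cannot have the same kernel $M$. Suppose they do. Choose $k,n$ with $\ol{V_k}\cap\ol{V_n'}=\emptyset$, where the prime refers to $\xi'$. Integrating \eqref{e:unif} in $y$ over a closed ball $K\subset D$ close to $\xi$ gives $M\le cG_D\1_K$ on $U_k\supset D\cap\ol{V_n'}$. By \eqref{e:mv} for $\xi'$, this inequality extends to $D$. Hence $M=0$, a contradiction.

(b) Let $\Xi(\xi)$ be the unique point associated with $\xi$. The map $\Xi$ is onto. It is one-to-one by part (a), Theorem \ref{t:main}(b), and the fact that a finite potential determines its measure \cite[VI.1.15]{BG}. If $\xi_i\to\xi$, choose $y_i\in D$ tending to $\xi$ and within Martin distance $1/i$ of $\Xi(\xi_i)$. Then $y_i\to\Xi(\xi)$, so $\Xi(\xi_i)\to\Xi(\xi)$. Thus $\Xi$ is a continuous bijection of compact metric spaces. \qed

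\section{Approximate factorization for symmetric processes}

In this section $X=\wh X$ and $m(B(x,r))\asymp r^\nu$ for all $x\in\X$, $r>0$ and some $\nu>0$. Let $\ol R\in\{1,\infty\}$. We assume the following for all $x,y\in\X$ and $0<r<\ol R$.

\smallskip\noindent
{\bf H1:} $j(x',y)\asymp j(x,y)$ if $d(x,x')\le\ol R\wedge(d(x,y)/2)$. There is a function $j_0$ such that $j(x,y)\asymp j_0(d(x,y))$ if $d(x,y)<\ol R$, and $j_0(s)\asymp j_0(r)$ if $r/2\le s\le r$.

\smallskip\noindent
{\bf H2:} There is a non-decreasing $\Phi>0$ with $\Phi(2r)\le c\Phi(r)$ such that $\E_x\tau_{B(x,r)}\le c\Phi(r)$ and
$$
\P_x(\tau_{B(x,r)}\le t)\le\frac{ct}{\Phi(r)}\quad(t>0),\qquad r^\nu j_0(r)+\int_{B(x,r)^c}j(x,z)m(dz)\le\frac{c}{\Phi(r)}.
$$

\noindent
{\bf H3:} For every $\theta>0$ there is $c_\theta$, independent of $x$ and $r$, and a stopping time $T$ such that $\P_x(\tau_{B(x,r)}<T)\le\theta$ and $\P_x(X_T\in dz)\le c_\theta r^{-\nu}m(dz)$. The filtration may be enlarged, provided $X$ remains strong Markov.

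\smallskip
When $\xi=\infty$ we need one more condition.

\smallskip\noindent
{\bf H4:} $\ol R=\infty$, and either (i) $\inf_r\Phi(\lambda r)/\Phi(r)\to\infty$ as $\lambda\to\infty$, or (ii) $X$ is a L\'evy process in $\R^d$ whose generator satisfies $|\LL\chi|\le c(\|\chi\|_\infty+r^2\|D^2\chi\|_\infty)/\Phi(r)$ for all $\chi\in C_c^\infty$ and $r>0$.

\smallskip
Clearly {\bf H1} implies {\bf J} at finite points, and at infinity if $\ol R=\infty$. We call $f\ge0$ subharmonic in an open set $W$ if $f(x)\le\E_xf(X_S)$ for all $x\in W$ and all stopping times $S\le\tau_W$. Every $f\in\HH_n$ is subharmonic in $V_n$. Indeed, $f(x)=\E_xf(X_{S\wedge\tau_n})$ on $D_n$, and $f(X_{\tau_n})=0$ when $\tau_n<S\le\tau_{V_n}$.

The first lemma is a supremum estimate of the type proved in \cite{BKuK,GK}.

\begin{lemma}\label{l:sup}
If $6r<\ol R$ and $f\ge0$ is bounded and subharmonic in $B(x,2r)$, then
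$$
\sup_{B(x,r)}f\le c\,I(x,r),\quad I(x,r):=r^{-\nu}\int_{B(x,4r)}f\,dm+\Phi(r)\int_{B(x,4r)^c}j(x,\cdot)f\,dm.
$$
\end{lemma}
\pf For $y\in B(x,2r)$ put $\delta(y):=2r-d(x,y)$, $\rho:=\delta(y)/4$ and $\tau:=\tau_{B(y,\rho)}$. Take $T$ from {\bf H3} for $B(y,\rho)$ and $\theta=2^{-\nu-1}$. Since $f(y)\le\E_yf(X_{T\wedge\tau})$,
$$
f(y)\le\E_y[f(X_T);X_T\in B(x,4r)]+\theta\sup_{B(y,2\rho)}f+\E_y[f(X_\tau);X_\tau\notin B(y,2\rho)].
$$
The first term is at most $c(r/\rho)^\nu I(x,r)$ by {\bf H3}. So is the last one, by the L\'evy system formula and {\bf H1}, because $\E_y\tau\le c\Phi(\rho)$ and $\Phi(\rho)j_0(s)\le c\rho^{-\nu}$ for $\rho\le s\le6r$. On $B(y,2\rho)$ we have $\delta\ge\delta(y)/2$. Hence the finite number $\Sigma:=\sup_{B(x,2r)}\delta^\nu f$ satisfies $\Sigma\le\Sigma/2+cr^\nu I(x,r)$. This proves the lemma. \qed

\begin{remark}\label{r:green}{\rm
Every open set $D$ whose complement has an interior point is Greenian. Indeed, the rate of jumps to that interior is locally bounded below, so $G_D\1_K$ is bounded for compact $K\subset D$. Let $f=G_D(x,\cdot)$ and $B(y,8r)\subset D\setminus\{x\}$ with $r$ small. Then $f$ is integrable on $B(y,4r)$. The L\'evy system formula, at a point of $B(y,r)$ where $f$ is finite, gives $I(y,r)<\infty$. Now apply Lemma \ref{l:sup} to $\E_\cdot(f\wedge L)(X_{\tau_{B(y,2r)}})$ and let $L\to\infty$.}
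\end{remark}

The next lemma is essentially the box method estimate of Cao and Chen \cite[Proposition 3.1]{CC}. We include a proof.

\begin{lemma}\label{l:exit}
If $r<\ol R$ and $W$ is open with $x\in W\subset B(x,r)$, then
$$
\P_x\big(X_{\tau_W}\in\X\setminus B(x,r)\big)\le c\,\E_x\tau_W/\Phi(r).
$$
\end{lemma}
\pf Let $B_k:=B(x,2^{-k}r)$ and $\rho_k:=2^{-k-2}r$. Put $v(y):=\P_y(X_{\tau_W}\in\X\setminus B_0)-\lambda\E_y\tau_W$ on $W$, and $v:=\1_{\X\setminus B_0}$ off $W$. We show by induction that $v\le\theta^k$ on $B_k$, for a suitable $\theta\in(0,1)$ and $\lambda=c/\Phi(r)$. This gives $v(x)\le0$, as required.

We have $v\le1$ everywhere. Assume the claim up to $k$. Let $y\in W\cap B_{k+1}$ and $S:=\tau_{W\cap B(y,\rho_k)}$, so that $v(y)=\E_yv(X_S)-\lambda\E_yS$. For $i\le k$, reaching $\X\setminus B_i$ at time $S$ requires a jump of length at least $\rho_i$. By {\bf H2} this has probability at most $c\,\E_yS/\Phi(\rho_i)$. If $X_S\in B_k$, then $v(X_S)=0$ unless $S=\tau_{B(y,\rho_k)}$, and
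$$
\P_y(S=\tau_{B(y,\rho_k)})\le\inf_{t>0}\Big(\frac{ct}{\Phi(\rho_k)}+\frac{\E_yS}{t}\Big)\le\theta+\frac{c\,\E_yS}{\theta\Phi(\rho_k)}.
$$
Therefore
$$
v(y)\le\theta^{k+1}+\E_yS\,\Big(c\sum_{i=0}^k\frac{\theta^{i-1}}{\Phi(\rho_i)}-\lambda\Big).
$$
By doubling of $\Phi$, for small $\theta$ the sum is at most $c/\Phi(r)$, uniformly in $k$. So $\lambda$ can be chosen to make the bracket non-positive. \qed

\begin{prop}\label{p:U}
Let $\eps(r):=r^\nu j_0(r)\Phi(r)$ and $3R<\ol R$. Assume {\bf H1}--{\bf H3}, and also {\bf H4} if $\xi=\infty$. If $q$ is large enough, depending only on the constants in these conditions and in the volume bounds, then \eqref{e:U} holds for all $D$ and $n$ with $C_n=c/\eps(r_n)$. Consequently, {\bf U} holds at finite points if $\int_0^1\eps(r)\,dr/r=\infty$, and at infinity if $\int_1^\infty\eps(r)\,dr/r=\infty$.
\end{prop}
\pf Let $f\in\HH_{n-1}$. Replacing $f$ by $H_{n-1}(f\wedge L)$ and letting $L\to\infty$, we may assume that $f$ is bounded. Put $u_n:=H_n\1_{\X\setminus V_n}$ and $B_\rho:=B(z_0,\rho)$. By \eqref{e:far},
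\begin{equation}\label{e:split}
f\le u_n\sup_{V_n^*\setminus V_n}f+c_0\Lambda_n(f)s_n\qquad\text{on }D_n.
\end{equation}
Since $\eps$ is bounded, it suffices to estimate the first term. If $x\in D$ and $B(x,r_n/2)\subset V_n$, Lemma \ref{l:exit} gives
\begin{equation}\label{e:un}
u_n(x)\le c\,\E_x\tau_{D\cap B(x,r_n/2)}/\Phi(r_n).
\end{equation}

\emph{Finite point.} Let $r:=r_{n-1}/2$ and $\Sigma:=\sup_{B_r}f$. By Lemma \ref{l:sup}, $\Sigma\le cI(z_0,r)$. The contribution of $V_n^*$ to the right-hand side is at most $c(4/q)^\nu\Sigma$, which is at most $\Sigma/2$ for large $q$. With $q$ fixed, {\bf H1} and {\bf H2} then give $\Sigma\le c\Lambda_n(f)/(r_n^\nu j_0(r_n))$. By \eqref{e:un}, $u_n\le cs_n/\Phi(r_n)$ on $D_{n+1}$. Inserting both bounds in \eqref{e:split} proves \eqref{e:U}.

\emph{Infinity.} Let $q\ge16$, $r:=r_{n-1}$ and $\Sigma:=\sup_{B_{2r}^c}f$. We claim that
\begin{equation}\label{e:Sig}
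\Sigma\le c_1r^{-\nu}\int_{B_{8r}}f\,dm+c_1\Phi(r)\int_{B_{8r}^c}af\,dm.
\end{equation}
For $2r\le d(z_0,x)\le4r$, the bound on $f(x)$ follows from Lemma \ref{l:sup} with radius $r/4$. For $d(z_0,x)>4r$, stop the process when it leaves $D\cap\{d(z_0,\cdot)>4r\}$. By {\bf H1}, the exit distribution has on $B_{2r}$ a density comparable to a constant, hence at most $cr^{-\nu}$. The rest of it is carried by the annulus just treated and by a set where $f=0$. This proves \eqref{e:Sig}.

Suppose {\bf H4}(i) holds. We have $\Phi(r)a\le cr^{-\nu}$ on $B_{8r}^c$. The contribution of $B_{r_n/2}^c$ to \eqref{e:Sig} is at most $c\Sigma\Phi(r)/\Phi(qr/2)\le\Sigma/2$ for large $q$. Hence
\begin{equation}\label{e:Sig2}
\Sigma\le c\,r_n^{-\nu}\Lambda_n(f).
\end{equation}

Suppose {\bf H4}(ii) holds, with $z_0=0$ and $\nu=d$. Then \eqref{e:Sig2} follows from \eqref{e:Sig} once we show
\begin{equation}\label{e:tail}
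r^d\int_{B_{8r}^c}af\,dx\le\frac{c}{\Phi(r)}\int_{B_{8r}}f\,dx.
\end{equation}
The function $f$ is the increasing limit, as $L\to\infty$, of the functions with the same values on $\ol B_r$ which are regular harmonic in $D_{n-1}\cap B_L$ and vanish elsewhere. So we may assume that $f$ has bounded support. Let $\varphi\in C_c^\infty(B_r)$ be an even probability density. By translation invariance and Dynkin's formula, $\LL(f*\varphi)\ge0$ on $\{|x|>2r\}$. Moreover $\int\LL(f*\varphi)\,dx=0$. Take $\chi\in C_c^\infty(B_{3r})$ with $\1_{\ol B_{2r}}\le\chi\le1$ and $\|D^2\chi\|_\infty\le cr^{-2}$. Then
$$
\int f\,\LL(\chi*\varphi)\,dx=\int\chi\,\LL(f*\varphi)\,dx=-\int(1-\chi)\,\LL(f*\varphi)\,dx\le0.
$$
Now $|\LL(\chi*\varphi)|\le c/\Phi(r)$ everywhere, and $\LL(\chi*\varphi)\ge c^{-1}r^da$ on $B_{8r}^c$. This gives \eqref{e:tail}.

It remains to bound $u_n$. By \eqref{e:un}, on $\{2r_n\le d(z_0,\cdot)\le4r_n\}$ we have $u_n\le\lambda s_n$, where $\lambda:=c/(j_0(r_n)\Phi(r_n))$. For $x\in D_{n+1}$, let $\sigma$ be the exit time from $D\cap\{d(z_0,\cdot)>4r_n\}$. By the L\'evy system formula,
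$$
u_n(x)\le\lambda\E_xs_n(X_\sigma)+\P_x(X_\sigma\in B_{2r_n})\le(\lambda+cr_n^\nu)s_n(x)\le c\lambda s_n(x).
$$
Together with \eqref{e:split} and \eqref{e:Sig2}, this proves \eqref{e:U}.

The last assertion holds because $\eps(s)\asymp\eps(r_n)$ for $s$ between $r_n$ and $r_{n+1}$. \qed

\section{Examples}

\subsection{Symmetric L\'evy processes}

Let $X$ be as in Theorem \ref{t:levy}. Its transition probabilities are absolutely continuous \cite[Theorem 27.7]{Sa}, so it is strongly Feller. By symmetry, semi-polar sets are polar. Thus {\bf A} and {\bf C} hold. Put $\nu=d$, $j_0(r):=j(re_1)$ and
$$
\frac1{\Phi(r)}:=\frac{\operatorname{tr}A}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(z)\,dz.
$$
Then $\Phi(r)$ is non-decreasing and $\Phi(r)/r^2$ is non-increasing. Condition {\bf H1} follows from \eqref{e:L} and symmetry by chaining. The two exit time bounds in {\bf H2} are Pruitt's estimates \cite{Pr}, and the remaining bound follows from \eqref{e:L}. The inequality in {\bf H4}(ii) follows from Taylor's formula.

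\begin{lemma}\label{l:H3}
Condition {\bf H3} holds. The constant $c_\theta$ depends only on $\theta$, $d$, the constant in \eqref{e:L} and, if $A\ne0$, the condition number of $A$.
\end{lemma}
\pf Let $x=0$. Fix a small $\delta>0$ and $\ell=2^p\in(\delta r/2,\delta r]$ with $p$ an integer. Let $X'$ be $X$ with the jumps longer than $\ell$ removed. Then $|X'_t|^2-\sigma^2t$ is a martingale, where $\sigma^2:=\operatorname{tr}A+\int_{|z|\le\ell}|z|^2j(z)dz$.

For $k<p$, let $\Gamma_k\subset\{2^k<|z|\le2^{k+1}\}$ be a cube of side $2^k/\sqrt d$ parallel to the axes, and let $m_k:=\inf_{\Gamma_k}j$. By {\bf H1} we can choose $k_0<p$ such that
$$
v:=\operatorname{tr}A+\sum_{k_0\le k<p}4^km_k|\Gamma_k|\ge c^{-1}\sigma^2.
$$
Write $X'$ as the sum of three independent L\'evy processes: its Gaussian part $W$, a compound Poisson process $Z$ with L\'evy density $\sum_{k_0\le k<p}m_k\1_{\Gamma_k}$, and a remainder. Say that a jump of $Z$ has level $k$ if it lies in $\Gamma_k$. Let $Q_t$ be $t\operatorname{tr}A$ plus the sum of $4^k$ over the levels $k$ of the jumps of $Z$ up to time $t$. Let $T_1:=\inf\{t:Q_t\ge\ell^2\}$, let $T_2$ be the time of the first jump of $X$ longer than $\ell$, and put $T:=T_1\wedge T_2$.

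By optional stopping, $v\,\E T_1=\E Q_{T_1}\le2\ell^2$. Doob's inequality then gives
$$
\P(\tau_{B(0,r)}<T)\le\P\Big(\sup_{t\le T_1}|X'_t|\ge r\Big)\le\sigma^2\E T_1/r^2\le c\delta^2,
$$
which is at most $\theta$ for small $\delta$.

Condition on the times and levels of the jumps of $Z$. This determines $T_1$, and the jumps are then independent and uniform on their cubes. If $T_1\operatorname{tr}A\ge\ell^2/2$, then $W_{T_1}$ has density at most $c\ell^{-d}$. Otherwise the sum of $4^k$ over the jumps up to $T_1$ is at least $\ell^2/2$. Ball's theorem \cite{Ba} states that if $\zeta_i$ are independent and uniform on $[-1/2,1/2]$ and $\sum t_i^2=1$, then $\sum t_i\zeta_i$ has density at most $\sqrt2$. Applied to each of the independent coordinates, it shows that $Z_{T_1}$ has density at most $c\ell^{-d}$. In both cases the same bound holds for $X'_{T_1}$.

Finally, the jump at time $T_2$ is independent of $X'_{T_2}$. Its density $j\1_{\{|z|>\ell\}}/\int_{|y|>\ell}j(y)dy$ is at most $c\ell^{-d}$ by \eqref{e:L}. So $X_T$ has density at most $c\ell^{-d}$. \qed

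\noindent
{\bf Proof of Theorem \ref{t:levy}, positive assertions:} Let $\mu(dz):=\Phi(|z|)j(z)dz$ and $B:=B(0,1)$. By Proposition \ref{p:U}, it suffices to show that $\mu(B)=\infty$ in case (a) and $\mu(B^c)=\infty$ in case (b). The definition of $\Phi$ can be written as
\begin{equation}\label{e:id}
1=\frac{\Phi(r)}{r^2}\operatorname{tr}A+\int k_r\,d\mu,\qquad k_r(z):=\Big(1\wedge\frac{|z|^2}{r^2}\Big)\frac{\Phi(r)}{\Phi(|z|)}.
\end{equation}
The monotonicity properties of $\Phi$ give $k_r\le1$.

Let $A=0$. Since $X$ is not compound Poisson, $\Phi(0+)=0$. As $r\to0$, $k_r\to0$ pointwise and $\int_{B^c}k_r\,d\mu\le\Phi(r)\int_{B^c}j\,dz\to0$. If $\mu(B)$ were finite, dominated convergence would contradict \eqref{e:id}.

Let $\int|z|^2j(z)dz=\infty$. Then $\Phi(r)/r^2\to0$ as $r\to\infty$. Again $k_r\to0$ pointwise, and $\int_Bk_r\,d\mu\le r^{-2}\Phi(r)\int_B|z|^2j\,dz\to0$. Now \eqref{e:id} forces $\mu(B^c)=\infty$. \qed

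\subsection{Open sets with two Martin boundary points}

The two sets in Theorem \ref{t:levy} are Greenian by Remark \ref{r:green}. Proposition \ref{p:U} gives \eqref{e:U} with finite constants even when $\sum1/C_n<\infty$. Together with \eqref{e:low}, it shows that for large $n$,
\begin{equation}\label{e:bhp}
M_D(x,y)\asymp M_D(x,y'),\qquad x\in U_{n-1},\ y,y'\in D_{n+1},
\end{equation}
with constants depending on $n$. Hence, if only one Martin boundary point is associated with $\xi$, then $M(x)=\lim_{y\to\xi}M_D(x,y)$ exists in $(0,\infty)$ for all $x\in D$. Let $Y$ be the first coordinate of $X$.

\medskip\noindent
{\bf Proof of Theorem \ref{t:levy}(a) for $A\ne0$:} Let $D=\{|x|<1,\ x_1\ne0\}$. We first show that
\begin{equation}\label{e:lin}
\E_y\tau_D\le c|y_1|.
\end{equation}
The exponent of $Y$ satisfies $\Psi(\zeta)\ge A_{11}\zeta^2/2$. So $Y$ has the continuous $1$-resolvent density $p(t)=(2\pi)^{-1}\int\cos(t\zeta)(1+\Psi(\zeta))^{-1}d\zeta$, and $p(0)-p(t)\le c|t|$. The hitting time $T_0$ of $0$ by $Y$ satisfies $\E_ye^{-T_0}=p(y_1)/p(0)$; see \cite[Section II.5]{Be}. Thus $\E_y[1-e^{-\tau_D}]\le c|y_1|$. The resolvent identity gives $\E_y\tau_D\le(1+\sup_z\E_z\tau_D)\,\E_y[1-e^{-\tau_D}]$, and \eqref{e:lin} follows.

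Let $\chi\in C_c^\infty(B(0,1))$ be even and equal to $1$ near $0$. Put $u(x):=x_1\chi(x)$ and $\phi:=-\LL u$. Since $u$ vanishes off $D$, Dynkin's formula gives $u=G_D\phi$. The function $\phi$ is bounded, odd and Lipschitz, so $|\phi(x)|\le c|x|$. For $\delta>0$ let $f_\pm:=G_D(\phi^\pm\1_{\{|x|>\delta\}})$. Then $f_-(y)=f_+(-y)$.

Suppose that only one Martin boundary point is associated with $0$. By symmetry of $G_D$, \eqref{e:bhp} and dominated convergence, either $f_\pm\equiv0$ or $f_+/f_-$ has a positive finite limit at $0$. This limit equals its own reciprocal, so it is $1$. In both cases $f_+(y)-f_-(y)=o(\E_y\tau_D)$ as $y\to0$. Therefore, by \eqref{e:lin},
$$
|y_1|=|u(y)|\le(c\delta+o(1))\,\E_y\tau_D\le(c_1\delta+o(1))|y_1|.
$$
As $c_1$ does not depend on $\delta$, this is a contradiction.

Finally, taking $\chi$ supported in $V_n$ gives $|y_1|\le cs_n(y)$ near $0$. By \eqref{e:low}, $G_D(x,y)\ge c(x)|y_1|$ for $y\in D$ near $0$. So $0$ is accessible if $\int_{|y|<1}|y|j(y)dy=\infty$. \qed

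\noindent
{\bf Proof of Theorem \ref{t:levy}(b) for finite variance:} Let $D=\{|x_1|>1\}$. The process $Y$ is a square integrable martingale. It is recurrent and non-lattice, so $\tau_D<\infty$ a.s. If $\E_x\tau_D$ were finite, optional stopping would give $x_1=\E_xY_{\tau_D}\in[-1,1]$. Hence $\infty$ is accessible.

Let $v$ be a smooth even convex function on $\R$ with $v(t)=|t|$ for $|t|\ge1$. Let $k:=\LL_Yv\ge0$, where $\LL_Y$ is the generator of $Y$. Since $\int v''dt=2$ and $\int(v(t+z)+v(t-z)-2v(t))\,dt=2z^2$, we have $\int k\,dt=\E_0Y_1^2<\infty$.

Let $G$ be the Green operator of $Y$ killed on entering $[-1,1]$. For $0\le\phi\in C_c(\{|t|>1\})$, the function $G\phi$ is bounded, as in Remark \ref{r:green}. By symmetry, $\int\phi\,Gk\,dt=\int k\,G\phi\,dt<\infty$. Hence $Gk<\infty$ a.e. Put $v_\pm(t):=v(t)\pm t\ge0$ and
$$
h_\pm(x):=v_\pm(x_1)+Gk(x_1)-\E_xv_\pm(Y_{\tau_D}),\qquad x\in D,
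$$
with $h_\pm:=0$ off $D$. The process $v_\pm(Y_t)-\int_0^tk(Y_s)ds$ is a martingale with predictable quadratic variation at most $ct$. By optional stopping, $h_\pm(x)=\E_xh_\pm(X_{\tau_W})$ for every bounded open $W\subset D$ and $x\in W$. Since $h_\pm\ge-2$, we get $h_\pm(x)\ge-2\P_x(\tau_W<\tau_D)$. Letting $W\uparrow D$ shows that $h_\pm\ge0$, so $h_\pm$ are excessive for $X^D$.

If only one Martin boundary point were associated with $\infty$, Lemma \ref{l:pole} would make $h_+-h_-$ a multiple of the positive function $M$. But a.e.\ $h_+(x)-h_-(x)=2(x_1-\E_xY_{\tau_D})$, which has the sign of $x_1$. \qed

\noindent
{\bf Proof of Theorem \ref{t:sharp}:} Choose $\eta_n>0$ with $\sum\eta_n<\infty$ and $\eta_nC_n\to\infty$. Let $A=1$ and
$$
j(x):=\frac{\omega(|x|)}{|x|^3},\qquad\omega(r):=\sum_n\eta_n\Big(\frac r{r_n}\wedge\frac{r_n}r\Big)^{1/2}.
$$
The function $\log j$ is $7/2$-Lipschitz in $\log|x|$. Thus {\bf E} holds, and \eqref{e:L} holds with $\ol R=\infty$ and an absolute constant. So $q$ in Proposition \ref{p:U} can be fixed in advance.

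We have $\int x^2j(x)dx=8\sum\eta_n<\infty$, whence $\Phi(r)\ge c^{-1}r^2$ and $\eps(r_n)\ge c^{-1}\eta_n$. By Proposition \ref{p:U}, \eqref{e:U} holds with the constant $c/\eta_n$, which is at most $C_n$ for large $n$. Finally, $\omega(r)\ge c^{-1}\sqrt r$ for small $r$, so $\int_{|x|<1}|x|j(x)dx=\infty$. The sets in Theorem \ref{t:levy} now have the required properties. \qed

\subsection{Jump kernels with measurable coefficients}

Let $\psi$ be a positive non-decreasing function on $(0,\infty)$ with $\int_0^1s\,\psi(s)^{-1}ds<\infty$. Assume that, for some $0<\delta_1\le\delta_2<\infty$,
$$
c^{-1}(s/r)^{\delta_1}\le\psi(s)/\psi(r)\le c\,(s/r)^{\delta_2},\qquad0<r\le s.
$$
Let $X$ be the process in $\R^d$ whose Dirichlet form is of pure jump type, with a symmetric measurable kernel $j(x,y)\asymp|x-y|^{-d}\psi(|x-y|)^{-1}$. Note that $\delta_2\ge2$ is allowed.

\begin{thm}\label{t:meas}
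Assumptions {\bf J} and {\bf U} hold for $X$ at every finite boundary point of every Greenian open set. They hold at infinity if $\int_1^\infty s\,\psi(s)^{-1}ds=\infty$.
\end{thm}
\pf Put $F(r):=\int_0^rs\,\psi(s)^{-1}ds$ and $\Phi(r):=r^2/(2F(r))$. We use the following results of \cite[Theorem 1.2 and Section 2.1]{BKKL}. The function $\Phi$ is non-decreasing, $\Phi\le\psi$, and $c^{-1}(s/r)^{\delta_1}\le\Phi(s)/\Phi(r)\le(s/r)^2$ for $r\le s$. The process $X$ is a conservative Feller process with a continuous transition density. With $\rho:=\Phi^{-1}(t)$ and $r:=|x-y|$, this density satisfies
$$
p(t,x,y)\le c\Big(\rho^{-d}\wedge\Big(\frac t{r^d\psi(r)}+\rho^{-d}e^{-c_1r^2/\rho^2}\Big)\Big).
$$
In particular {\bf A} holds, and $p(t,x,y)\le c\,(\rho^{-d}\wedge tr^{-d}\Phi(r)^{-1})$.

Conditions {\bf H1} and {\bf H4}(i) are clear, with $j_0(r)=r^{-d}/\psi(r)$, and so is the bound on $j$ in {\bf H2}. By integration, $\P_x(X_t\notin B(x,r))\le ct/\Phi(r)$. The strong Markov property gives
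$$
\P_x(\tau_{B(x,r)}\le t)\le2\sup_{y,\ s\le t}\P_y(X_s\notin B(y,r/2))\le ct/\Phi(r).
$$
If $t$ is a large multiple of $\Phi(r)$, then $\sup_y\P_y(X_t\in B(x,r))\le1/2$, so $\E_x\tau_{B(x,r)}\le2t$. This proves {\bf H2}. Condition {\bf H3} holds with $T$ a small constant multiple of $\Phi(r)$. Finally,
$$
\frac{\eps(r)}r=\frac{\Phi(r)}{r\psi(r)}=\frac12(\log F)'(r).
$$
The integral of this function diverges at zero because $F(0+)=0$, and at infinity when $F(\infty)=\infty$. Apply Proposition \ref{p:U}. \qed

\end{document}
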